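\documentclass[12pt]{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\tB}{\tilde{\mathcal{B}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Reduction of L\'evy processes on dual groups]{A Short Proof of the
Reduction of Boolean, Monotone, and Anti-monotone L\'evy Processes to L\'evy
Processes on Involutive Bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
Franz showed that the boolean, monotone, and anti-monotone L\'evy processes on
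a dual semigroup correspond bijectively to certain L\'evy processes on
involutive bialgebras. A self-contained proof is given which treats the three
cases at once. It rests on the fact that cutting off random variables by a
commuting projection respects their convolution. The classification by
generators, the Schoenberg correspondence, and the realization on the symmetric
Fock space are then read off from one Dyson series, without quantum stochastic
calculus.
\end{quote}

\section{Introduction}

The theory of L\'evy processes on involutive bialgebras \cite{ASW88,Sch93} is
built on tensor independence. For the other four universal independences
\cite{Mur03}, the bialgebras are replaced by Voiculescu's dual groups, see
\cite{Voi87,BGS05}. Franz \cite{Fra03} discovered that in the boolean,
monotone, and anti-monotone case one can return to bialgebras by adjoining a
projection $p$. The resulting one-to-one correspondence is the main theorem of
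his reduction theory, see \cite[Chapter 3, Theorem 3.5]{Fra04}. It comes with a
classification by generators, a Schoenberg correspondence, and a realization on
the symmetric Fock space \cite[Chapter 3, 3.7--3.9]{Fra04}. We give a simpler
proof of the theorem and of these three consequences.

The original argument expands the comultiplication into alternating words,
separately for each independence. It then appeals to two reconstruction
theorems, one for bialgebras and one for dual semigroups, cf.\
\cite{Sch93,BGS05,GLS22}. The consequences require in addition a system of
differential equations for the marginals and Sch\"urmann's representation
theorem \cite[Theorem 2.5.3]{Sch93}. Later proofs of the Fock space realization
on bialgebras use quantum stochastic differential equations
\cite[Section 3.6]{Ska06} or limits of infinitesimal convolution products
\cite{SSV07}. The Schoenberg correspondence has been extended to all positive
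universal products in \cite{SV14,Ger21}, by means of an auxiliary symmetric
tensor bialgebra and a product formula for convolution exponentials.

We replace these tools by two identities. The first is
\[
(f\star g)[q]=f[q]\star g[q],
\]
where $f[q]$ is the random variable $f$ cut off by a commuting projection $q$.
It yields the bialgebra axioms and the increment property in a few lines and
for all cases together. The comultiplication is never expanded, and no
reconstruction theorem for dual semigroups is needed. The second identity
expresses $\varphi_t(a^*c)$ as the inner product of two explicit vectors in the
Fock space. It is Dyson's formula in a finite-dimensional algebra, and it is
needed only for the consequences.

Several ingredients are not ours. The bialgebras, the extensions of states and
generators, and formula \eqref{eq-j} are due to Franz, and the bialgebra spanned
by $\one$ and $p$ goes back to Lenczewski \cite{Len98}. The inductive limit in
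Lemma \ref{lem-rec} is that of \cite{ASW88} and \cite[Section 1.9]{Sch93}.
Time-ordered products like \eqref{eq-xi} occur in the kernels of
\cite[Chapter 2]{Sch93} and in the units of Liebscher and Skeide \cite{LS01}.
The Schoenberg correspondence for bialgebras was first proved in \cite{Sch85},
and the cyclicity of the vacuum by Franz, Sch\"urmann, and Skeide, see
\cite[Chapter 1, Section 4]{Fra04} and \cite{SSV07}. Our contribution is the
shorter route to these results.

Section \ref{sec-prelim} contains the definitions and two standard lemmas, with
their proofs. The correspondence is established in Section \ref{sec-red}, see
Theorem \ref{theo-main}. Its consequences follow in Section \ref{sec-fock}.

\section{Preliminaries on dual semigroups and their L\'evy processes}
\label{sec-prelim}

Algebras are unital complex $*$-algebras, homomorphisms preserve unit and
involution, and projections are self-adjoint. We write $\coprod$ for the free
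product with identified units. The distribution of a homomorphism $f:\B\to\A$
with respect to a unital functional $\Phi$ on $\A$ is $\Phi\circ f$.

A {\em dual semigroup} is an algebra $\B$ with a coassociative homomorphism
$\Delta:\B\to\B\coprod\B$ that has a character $\eps$ as counit. Put
$\B^0=\ker\eps$. The axioms say that the convolution
\[
f\star g=m_\A\circ\big(f\textstyle\coprod g\big)\circ\Delta
\]
of homomorphisms $f,g:\B\to\A$ is associative, with neutral element
$e=\eps(\cdot)\one$. It is natural, i.e.\
$h\circ(f\star g)=(h\circ f)\star(h\circ g)$ for every homomorphism
$h:\A\to\A'$.

An {\em involutive bialgebra} $\C$ is defined in the same way with $\otimes$ in
place of $\coprod$. We denote its convolution by
$J*K=m_\A\circ(J\otimes K)\circ\Delta$. Homomorphisms $J_1,\ldots,J_n:\C\to\A$
are {\em tensor independent}, if their ranges commute pairwise and
$\Phi\big(J_1(c_1)\cdots J_n(c_n)\big)=\prod_k\Phi\big(J_k(c_k)\big)$ for all
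$c_1,\ldots,c_n\in\C$.

We encode the boolean, monotone, and anti-monotone case by two exponents,
\[
\begin{array}{c|ccc}
\bullet & {\rm B} & {\rm M} & {\rm AM}\\ \hline
(\lambda,\mu) & (1,1) & (1,0) & (0,1)
\end{array}
\]
and fix one of them from now on. An index $l$ {\em interrupts} an index $k$, if
$l<k$ and $\lambda=1$, or if $l>k$ and $\mu=1$. In a sequence
$k_1,\ldots,k_m$, a {\em run} is a maximal set $R$ of positions which carry the
same index $k(R)$ and have no index interrupting $k(R)$ between them.

\begin{definition}
Homomorphisms $g_1,\ldots,g_n:\B\to\A$ with distributions
$\varphi_1,\ldots,\varphi_n$ are {\em $\bullet$-independent}, if
\begin{equation}\label{eq-runs}
\Phi\big(g_{k_1}(b_1)\cdots g_{k_m}(b_m)\big)
=\prod_{\text{runs }R}\varphi_{k(R)}\Big(\prod_{i\in R}^{\rightarrow}b_i\Big)
\end{equation}
for all indices $k_1,\ldots,k_m$ and all $b_1,\ldots,b_m\in\B^0$. The unital
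functional on the $n$-fold free product of $\B$ defined by the right-hand side
is denoted by $\varphi_1\bullet\cdots\bullet\varphi_n$.
\end{definition}

For $n=2$ these are the products $\diamond$, $\triangleright$, $\triangleleft$
of \cite{Fra04}. For larger $n$ they are the iterated products. Indeed, in the
step from $n-1$ to $n$ the letters with index $n$ are evaluated block by block
if $\lambda=1$ and all together if $\lambda=0$. They separate the remaining
letters if $\mu=1$ and are simply deleted if $\mu=0$. It is clear from
\eqref{eq-runs} that independence passes to subfamilies. The choice
$(\lambda,\mu)=(0,0)$ gives the tensor product of functionals, and all proofs
below apply to it as well.

\begin{definition}
Fix $0<T<\infty$, and let $\Phi$ be a state on $\A$. A family of homomorphisms
$(j_{st}:\B\to\A)_{0\le s\le t\le T}$ is a {\em $\bullet$-L\'evy process} on the
dual semigroup $\B$, if it has the following properties.
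\begin{enumerate}
\item (Increments) $j_{rs}\star j_{st}=j_{rt}$ and $j_{tt}=e$.
\item (Independence) $j_{s_1t_1},\ldots,j_{s_nt_n}$ are $\bullet$-independent
whenever $s_1\le t_1\le s_2\le\cdots\le t_n$.
\item (Stationarity) $\Phi\circ j_{st}=\varphi_{t-s}$ depends only on $t-s$.
\item (Continuity) $\varphi_t\to\eps$ pointwise for $t\searrow0$.
\end{enumerate}
For a {\em L\'evy process on an involutive bialgebra}, we use $*$ in (1) and
tensor independence in (2). The $\varphi_t$ are called the {\em marginals}. Two
processes are {\em equivalent}, if they have the same joint moments.
\end{definition}

The time set $\mathbb{R}_+$ is treated in Remark \ref{rem-half}.

\begin{lemma}\label{lem-unique}
Two L\'evy processes of the same kind are equivalent if and only if they have
the same marginals.
\end{lemma}
\begin{proof}
Given a joint moment, divide $[0,T]$ at all times occurring in it. By (1), each
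factor is a polynomial, independent of the process, in values of the increments
over the pieces. By (2), the expectation of such a polynomial is determined by
the marginals. The converse is trivial.
\end{proof}

A family of unital functionals $(\varphi_t)$ on a bialgebra is a
{\em convolution semigroup}, if $\varphi_s*\varphi_t=\varphi_{s+t}$ and
$\varphi_t\to\varphi_0=\eps$ pointwise for $t\searrow0$. On a dual semigroup we
require $(\varphi_s\bullet\varphi_t)\circ\Delta=\varphi_{s+t}$ instead, and
speak of a {\em $\bullet$-convolution semigroup}. By (1)--(4), the marginals of
a L\'evy process form a semigroup of the corresponding kind.

\begin{lemma}\label{lem-rec}
Every convolution semigroup of states on an involutive bialgebra $\C$ consists
of the marginals of a L\'evy process.
\end{lemma}
\begin{proof}
For a partition $\pi$ of $[0,T]$ into finitely many intervals, equip
$\C_\pi=\bigotimes_{I\in\pi}\C$ with the product state
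$\bigotimes_{I\in\pi}\varphi_{|I|}$. If $\pi'$ refines $\pi$, map $\C_\pi$ to
$\C_{\pi'}$ by applying an iterated comultiplication to each factor. These
homomorphisms are consistent by coassociativity, and they preserve the states
by the semigroup property. Let $(\A,\Phi)$ be the inductive limit. Put
$J_{tt}=e$. For $s<t$, let $J_{st}(c)$ be the tensor with $c$ in the factor
$[s,t]$ and $\one$ in all other factors, for any partition having $[s,t]$ as a
member. Then (1) is the definition of the connecting maps, and (2)--(4) hold
because $\Phi$ is the product state on each $\C_\pi$.
\end{proof}

\section{Reduction to L\'evy processes on involutive bialgebras}\label{sec-red}

\subsection{Cutting off by a projection}

Let $f:\B\to\A$ be a homomorphism and $q\in\A$ a projection commuting with its
range. The {\em cut-off} of $f$ by $q$ is the homomorphism
\[
f[q](b)=f(b)\,q+\eps(b)(\one-q).
\]
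On $\B^0$ it is multiplication by $q$. Hence $e[q]=e$, $f[\one]=f$, and
$f[q][q']=f[qq']$ for commuting $q$ and $q'$.

\begin{lemma}\label{lem-cut}
If $q$ commutes with the ranges of $f$ and $g$, then
$(f\star g)[q]=f[q]\star g[q]$.
\end{lemma}
\begin{proof}
Replacing $\A$ by the commutant of $q$, we have the direct sum of algebras
$\A=q\A\oplus(\one-q)\A$. By naturality, convolutions can be computed in each
summand separately. In the first both sides are $q(f\star g)$, and in the
second they are $e=e\star e$.
\end{proof}

Let $\tB=\B\coprod{\rm span}\{\one,p\}$, where $p$ is a projection. A
homomorphism $J:\tB\to\A$ is the same as a pair $(f,P)$ of a homomorphism
$f=J|_\B$ and a projection $P=J(p)$. Denote the two embeddings of $\tB$ into
$\tB\otimes\tB$ by $(\iota_1,p_1)$ and $(\iota_2,p_2)$, and put
\[
\overline{\Delta}_\bullet
=\big(\iota_1[p_2^\lambda]\star\iota_2[p_1^\mu],\;p_1p_2\big),
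\qquad \tilde\eps=(\eps,1),
\]
where $p^0=\one$. Thus $\overline{\Delta}_\bullet$ arises from $\Delta$ by
substituting $b\otimes p^\lambda$ for $b\in\B^0$ in the first copy of $\B$ and
$p^\mu\otimes b$ in the second. These are Franz's three comultiplications. By
naturality, two homomorphisms on $\tB$ with commuting ranges have the
convolution
\begin{equation}\label{eq-pairs}
(f,P)*(g,Q)=\big(f[Q^\lambda]\star g[P^\mu],\;PQ\big).
\end{equation}

\begin{proposition}
$(\tB,\overline{\Delta}_\bullet,\tilde\eps)$ is an involutive bialgebra.
\end{proposition}
\begin{proof}
By Lemma \ref{lem-cut}, both ways of bracketing three commuting pairs
$(f_k,P_k)$ in \eqref{eq-pairs} give
\[
\big(f_1[P_2^\lambda P_3^\lambda]\star f_2[P_1^\mu P_3^\lambda]\star
f_3[P_1^\mu P_2^\mu],\;P_1P_2P_3\big).
\]
For the three embeddings into $\tB^{\otimes3}$ this is coassociativity. The
pair $(e,\one)$ is neutral in \eqref{eq-pairs}, which is the counit property.
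\end{proof}

\subsection{Distributions and independence}

We call a unital functional $\chi$ on $\tB$ {\em $p$-multiplicative}, if
$\chi(apc)=\chi(a)\chi(c)$ for all $a,c\in\tB$. Since the products
$b_1p\cdots pb_n$ with $b_i\in\B$ span $\tB$, this is equivalent to Franz's
condition
\begin{equation}\label{eq-p}
\chi(p^\alpha b_1p\cdots pb_np^\omega)=\chi(b_1)\cdots\chi(b_n),
\qquad b_i\in\B,\quad\alpha,\omega\in\{0,1\}.
\end{equation}

\begin{lemma}\label{lem-ext}
A unital functional $\varphi$ on $\B$ has a unique $p$-multiplicative extension
$\tilde\varphi$. If $\varphi$ is a state, so is $\tilde\varphi$.
\end{lemma}
\begin{proof}
Uniqueness follows from \eqref{eq-p}. Let $\B$ act on itself by left
multiplication, and let $p$ act by $b\mapsto\varphi(b)\one$. Then
$\tilde\varphi(c)=\varphi(c\cdot\one)$ is $p$-multiplicative. If $\varphi$ is a
state, this action is a $*$-representation for the positive form
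$\varphi(a^*b)$, and $\tilde\varphi$ is the vector state of $\one$.
\end{proof}

\begin{proposition}\label{prop-indep}
Let $J_k=(f_k,P_k)$, $k=1,\ldots,n$, be tensor independent with distributions
$\tilde\varphi_k$. Then the homomorphisms
\[
g_k=f_k\Big[\prod_{l<k}P_l^\mu\prod_{l>k}P_l^\lambda\Big]
\]
are $\bullet$-independent with distributions $\varphi_k$. In particular,
\begin{equation}\label{eq-conv}
\tilde\varphi_1*\tilde\varphi_2
=\big((\varphi_1\bullet\varphi_2)\circ\Delta\big)^{\sim}.
\end{equation}
\end{proposition}
\begin{proof}
For $b\in\B^0$, the element $g_k(b)$ is $f_k(b)$ times those $P_l$ for which $k$
interrupts $l$. Sorting commuting factors, we obtain
\[
g_{k_1}(b_1)\cdots g_{k_m}(b_m)=J_1(w_1)\cdots J_n(w_n).
\]
Here $w_k$ arises from $b_1\cdots b_m$ by keeping the letters with index $k$,
replacing by $p$ those whose index interrupts $k$, and deleting the rest. The
expectation is $\prod_k\tilde\varphi_k(w_k)$. The $p$'s divide $w_k$ into the
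runs with index $k$, so \eqref{eq-p} gives \eqref{eq-runs}.

Apply this to the two embeddings into $\tB\otimes\tB$, with
$\Phi=\tilde\varphi_1\otimes\tilde\varphi_2$. As
$g_1\star g_2=\overline{\Delta}_\bullet|_\B$, we get \eqref{eq-conv} on $\B$.
The left-hand side of \eqref{eq-conv} is $p$-multiplicative, because
$\overline{\Delta}_\bullet(p)=p\otimes p$ and
$\Phi\big(x(p\otimes p)y\big)=\Phi(x)\Phi(y)$ for all $x,y\in\tB\otimes\tB$.
\end{proof}

\subsection{The one-to-one correspondence}

\begin{theorem}\label{theo-main}
Let $\B$ be a dual semigroup and $\bullet\in\{{\rm B},{\rm M},{\rm AM}\}$. Up
to equivalence, the $\bullet$-L\'evy processes on $\B$ correspond bijectively
to the L\'evy processes on $(\tB,\overline{\Delta}_\bullet,\tilde\eps)$ whose
marginals satisfy \eqref{eq-p}. The process corresponding to
$J_{st}=(f_{st},P_{st})$ is
\begin{equation}\label{eq-j}
j_{st}=f_{st}\big[P_{0s}^\mu P_{tT}^\lambda\big],
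\end{equation}
and its marginals are the restrictions to $\B$ of those of $J$.
\end{theorem}
\begin{proof}
Let $J$ be a L\'evy process on $\tB$ with marginals $\tilde\varphi_t$. By
\eqref{eq-pairs} we have $P_{rt}=P_{rs}P_{st}$. For $r\le s\le t$, put
$q=P_{0r}^\mu P_{tT}^\lambda$. Lemma \ref{lem-cut} and \eqref{eq-pairs} give
\[
j_{rs}\star j_{st}
=f_{rs}[P_{st}^\lambda][q]\star f_{st}[P_{rs}^\mu][q]
=\big(f_{rs}[P_{st}^\lambda]\star f_{st}[P_{rs}^\mu]\big)[q]
=f_{rt}[q]=j_{rt},
\]
and clearly $j_{tt}=e$. If consecutive intervals fill $[0,T]$, the increments
of $j$ over them are exactly the $g_k$ that Proposition \ref{prop-indep}
attaches to the increments of $J$. So they are $\bullet$-independent, and
$j_{st}$ has distribution $\varphi_{t-s}$. Every ordered family of
non-overlapping intervals is part of such a family. Therefore $j$ is a
$\bullet$-L\'evy process with marginals $\varphi_t$.

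Since $\varphi_t$ and $\tilde\varphi_t$ determine each other, Lemma
\ref{lem-unique} shows that $J\mapsto j$ is well defined and injective on
equivalence classes.

Let now $\varphi_t$ be the marginals of an arbitrary $\bullet$-L\'evy process.
The $\tilde\varphi_t$ are states by Lemma \ref{lem-ext}. They form a
convolution semigroup by \eqref{eq-conv}, the continuity being evident from
\eqref{eq-p}. Lemma \ref{lem-rec} provides a L\'evy process $J$ with these
marginals. Its image \eqref{eq-j} has marginals $\varphi_t$, and so it is
equivalent to the given process.
\end{proof}

\begin{remark}\label{rem-half}
The bijection also holds for the time set $\mathbb{R}_+$. The proof shows that,
for every $T$, both classes are parametrized by the $\bullet$-convolution
semigroups of states. So it suffices to glue processes on the intervals
$[0,T]$ whose marginals are consistent. By Lemma \ref{lem-unique}, their
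moments define one functional on the free product of copies of $\B$ (resp.\
$\tB$) indexed by all pairs $s\le t$. Each element involves only finitely many
times. Hence this functional is a state, and it vanishes on the ideal generated
by the increment relations (and, for $\tB$, the commutation relations). The
canonical maps into the quotient form the required process. Finally, a
convolution semigroup on $\tB$ given for $t\le T$ extends uniquely to
$\mathbb{R}_+$, and convolution preserves positivity and \eqref{eq-p}.
\end{remark}

\section{Generators and realization on the symmetric Fock space}\label{sec-fock}

We use the fundamental theorem of coalgebras \cite{Swe69}: every finite subset
of a coalgebra lies in a finite-dimensional subcoalgebra. Convolutions of
functionals can therefore be computed in finite-dimensional algebras. In
particular, the convolution semigroups on a bialgebra are exactly the families
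$\varphi_t=e_*^{tL}$ with $L(\one)=0$, where $L$ is the derivative at $t=0$.
Furthermore, any two functionals $X,Y$ on a coalgebra satisfy Dyson's formula
\begin{equation}\label{eq-dyson}
e_*^{t(X+Y)}=\sum_{n=0}^\infty\;\int\limits_{0<t_1<\cdots<t_n<t}
e_*^{t_1X}*Y*e_*^{(t_2-t_1)X}*\cdots*Y*e_*^{(t-t_n)X}\,
{\rm d}t_1\cdots{\rm d}t_n .
\end{equation}
On a fixed element and for $t\le T$, the $n$-th term is bounded by
$K(Kt)^n/n!$ for some constant $K$.

A {\em generator} on a bialgebra or dual semigroup is a hermitian functional
$L$ with $L(\one)=0$ and $L(c^*c)\ge0$ for $c\in\ker\eps$. The derivative at
$t=0$ of a semigroup of states is obviously a generator. For a generator $L$,
the form $L\big((a-\eps(a)\one)^*(c-\eps(c)\one)\big)$ is positive. Dividing by
its null space and completing, we obtain a Hilbert space $H$ and a linear map
$\eta$ into $H$ with dense range, such that $\eta(\one)=0$ and
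\begin{equation}\label{eq-gen}
L(a^*c)=L(a^*)\eps(c)+\eps(a^*)L(c)+\langle\eta(a),\eta(c)\rangle .
\end{equation}
Conversely, a hermitian functional with $L(\one)=0$ that satisfies
\eqref{eq-gen} is a generator.

\subsection{L\'evy processes on involutive bialgebras}

Let $L$ be a generator on an involutive bialgebra $\C$, and put
$\varphi_t=e_*^{tL}$. Restricting symmetric functions to ordered arguments, we
write the symmetric Fock space over $L^2([s,t],H)$ as
\[
\Gamma_{st}=\mathbb{C}\Omega\oplus\bigoplus_{n\ge1}
L^2\big(\{s<t_1<\cdots<t_n<t\},H^{\otimes n}\big).
\]
Splitting the arguments at $s$ identifies $\Gamma_{rt}$ with
$\Gamma_{rs}\otimes\Gamma_{st}$. For $c\in\C$, let $\xi_{st}(c)$ have the vacuum
component $\varphi_{t-s}(c)\Omega$ and the $n$-particle components
\begin{equation}\label{eq-xi}
\xi_{st}(c)(t_1,\ldots,t_n)
=\big(\varphi_{t_1-s}*\eta*\varphi_{t_2-t_1}*\cdots*\eta*\varphi_{t-t_n}\big)(c).
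\end{equation}
In this convolution the values of $\eta$ are multiplied by the tensor product.
Note that $\xi_{st}(\one)=\Omega$.

\begin{proposition}\label{prop-xi}
We have $\xi_{st}(c)\in\Gamma_{st}$, and
\[
\langle\xi_{st}(a),\xi_{st}(c)\rangle=\varphi_{t-s}(a^*c),\qquad
(\xi_{rs}\otimes\xi_{st})\circ\Delta=\xi_{rt}.
\]
\end{proposition}
\begin{proof}
On the coalgebra $\C\otimes\C$, put $X=L\otimes\eps+\eps\otimes L$ and
$Y(a\otimes c)=\langle\eta(a^*),\eta(c)\rangle$. Then
$e_*^{tX}=\varphi_t\otimes\varphi_t$. By \eqref{eq-gen} we have
$X+Y=L\circ m_\C$, and $m_\C$ is a coalgebra map, so
$e_*^{t(X+Y)}=\varphi_t\circ m_\C$. Evaluate \eqref{eq-dyson} at time $t-s$ on
$a^*\otimes c$. Since $\Delta$ preserves the involution and the $\varphi_t$ are
hermitian, the $n$-th term is the inner product of the $n$-particle components
of $\xi_{st}(a)$ and $\xi_{st}(c)$. This proves the first identity, and for
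$a=c$ it shows that the norm is finite. The second identity is the semigroup
property of $\varphi$, applied in \eqref{eq-xi} to the gap containing $s$.
\end{proof}

\begin{theorem}\label{theo-fock}
The $\varphi_t$ are states. The associated L\'evy process can be realized in the
vacuum state on a dense subspace of $\Gamma_{0T}$, in such a way that
\[
J_{I_1}(c_1)\cdots J_{I_n}(c_n)\Omega
=\xi_{I_1}(c_1)\otimes\cdots\otimes\xi_{I_n}(c_n)
\]
for every partition $I_1<\cdots<I_n$ of $[0,T]$. These vectors are total, so
the vacuum is cyclic.
\end{theorem}
\begin{proof}
We have $\varphi_t(c^*c)=\|\xi_{0t}(c)\|^2\ge0$. Let $(\A,\Phi)$ be as in Lemma
\ref{lem-rec}. By Proposition \ref{prop-xi}, the maps
$\bigotimes_{I\in\pi}\xi_I$ on $\C_\pi$ define one linear map
$U:\A\to\Gamma_{0T}$ with $U\one=\Omega$ and $\langle Ux,Uy\rangle=\Phi(x^*y)$.
Thus $U(\A)$ is the GNS space of $\Phi$, and the process acts on it as stated.

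It remains to prove density. Let $V_{st}\subseteq\Gamma_{st}$ be the closed span
of the vectors $\bigotimes_I\xi_I(c_I)$ over all partitions of $[s,t]$. Then
$\Omega\in V_{st}$ and $V_{rs}\otimes V_{st}\subseteq V_{rt}$. Fix $c$, divide
$[s,t]$ into $N$ intervals $I$ of length $\delta$, and put
\[
r_I=\xi_I(c)-\varphi_\delta(c)\Omega-\eta(c)\one_I\in\Gamma_I\subseteq\Gamma_{st}.
\]
The one-particle component of $r_I$ is uniformly $O(\delta)$. The squared norms
of its higher components are the terms $n\ge2$ of \eqref{eq-dyson}. Hence
$\|r_I\|^2=O(\delta^2)$. The $r_I$ are mutually orthogonal, as they have no
vacuum component and belong to disjoint intervals. So
$\|\sum_Ir_I\|^2=O(1/N)$, and
\[
\eta(c)\one_{[s,t]}
=\lim_{N\to\infty}\sum_I\big(\xi_I(c)-\varphi_\delta(c)\Omega\big)\in V_{st}.
\]
Therefore $V_{0T}$ contains all functions
$\eta(c_1)\one_{I_1}\otimes\cdots\otimes\eta(c_n)\one_{I_n}$ with disjoint
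intervals $I_1<\cdots<I_n$. They are total in the $n$-particle space.
\end{proof}

\subsection{Boolean, monotone, and anti-monotone L\'evy processes}

As a vector space, $\tB$ is the direct sum of $\mathbb{C}\one$, $\mathbb{C}p$,
and the spaces $p^\alpha\B^0p\cdots p\B^0p^\omega\cong(\B^0)^{\otimes n}$,
$n\ge1$. For a functional $\psi$ on $\B$ with $\psi(\one)=0$, define $\hat\psi$
on $\tB$ by $\hat\psi(p^\alpha bp^\omega)=\psi(b)$ for $b\in\B^0$, and by zero
on all other summands.

\begin{theorem}\label{theo-gen}
Taking the derivative of the marginals at $t=0$ is a bijection from the
equivalence classes of $\bullet$-L\'evy processes on $\B$ onto the generators on
$\B$. The process with generator $\psi$ is realized on the symmetric Fock space
over $L^2([0,T],H)$, with $H$ the Hilbert space of $\psi$, by
\[
j_{st}(b)=\Pi_{0s}^\mu\,J_{st}(b)\,\Pi_{tT}^\lambda,\qquad b\in\B^0.
\]
Here $J$ is the process of Theorem \ref{theo-fock} for $\hat\psi$, and
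$\Pi_{st}$ is the projection onto the vacuum in the tensor factor $\Gamma_{st}$.
\end{theorem}
\begin{proof}
Let $(\varphi_t)$ be any $\bullet$-convolution semigroup. By \eqref{eq-conv},
$\tilde\varphi_t=e_*^{tL}$ for some $L$. Hence $\psi=L|_\B$ is the derivative of
$\varphi_t$ at $0$. Differentiating \eqref{eq-p} for $b_i\in\B^0$ gives
$L=\hat\psi$, i.e.
\begin{equation}\label{eq-exp}
\tilde\varphi_t=e_*^{t\hat\psi}.
\end{equation}
So the map in the theorem is well defined, and it is injective by Lemma
\ref{lem-unique}.

Conversely, let $\psi$ be a generator on $\B$, with $\eta$ as in
\eqref{eq-gen}. Put $\hat\eta(bp^\omega)=\eta(b)$ for $b\in\B^0$, and
$\hat\eta=0$ on all other summands. Then $\hat\psi$ is hermitian, and
\begin{equation}\label{eq-pc}
\hat\psi(pc)=\hat\psi(c)=\hat\psi(cp),\qquad\hat\eta(pc)=0,\qquad c\in\tB.
\end{equation}
We check \eqref{eq-gen} for $\hat\psi$, $\hat\eta$ on words $a$, $c$. If one of
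them is $\one$ or $p$, it follows from \eqref{eq-pc}. Otherwise both sides
vanish, unless $a=a_0p^\omega$ and $c=c_0p^{\omega'}$ with $a_0,c_0\in\B^0$. In
that case both sides equal $\psi(a_0^*c_0)$. Thus $\hat\psi$ is a generator on
$\tB$, and Theorem \ref{theo-fock} applies to $\chi_t=e_*^{t\hat\psi}$.

Since $\overline{\Delta}_\bullet(pc)=(p\otimes p)\overline{\Delta}_\bullet(c)$,
Equation \eqref{eq-pc} implies $\chi_t(pc)=\chi_t(c)$ and then
\[
\xi_{st}(pc)=\chi_{t-s}(c)\,\Omega .
\]
In other words, $p$ acts on these vectors as the vacuum projection. It follows
that $J_{st}(p)=\Pi_{st}$, and that
\[
\chi_t(apc)=\langle\xi_{0t}(a^*),\xi_{0t}(pc)\rangle=\chi_t(a)\chi_t(c).
\]
Theorem \ref{theo-main} now shows that $j$ is a $\bullet$-L\'evy process. Its
marginals $\chi_t|_\B$ have derivative $\psi$.
\end{proof}

\begin{corollary}[Schoenberg correspondence]
Consider the tensor, boolean, monotone, or anti-monotone convolution on a dual
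semigroup. A convolution semigroup of unital functionals consists of states if
and only if its derivative $\psi$ at $t=0$ is a generator.
\end{corollary}
\begin{proof}
Necessity is clear. If $\psi$ is a generator, we have just seen that $\hat\psi$
is one, so the functionals \eqref{eq-exp} are states by Theorem
\ref{theo-fock}. The tensor case is $(\lambda,\mu)=(0,0)$.
\end{proof}

\section{Conclusion}

The correspondence depends only on Lemma \ref{lem-cut}, on the sorting of
commuting factors in Proposition \ref{prop-indep}, and on one inductive limit of
product states. Its consequences need in addition only the fundamental theorem
of coalgebras and Dyson's formula for matrices. We have neither used nor
reproved the fact that the Fock space process solves a quantum stochastic
differential equation; for this we refer to \cite{Sch93,Ska06}. Like the
original reduction, the method does not cover free independence.

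\end{document}
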